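\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\mo}[1]{\langle #1\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Full-distance real-time decoding of a high-rate QEC code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $[[512,174,8]]$ 3D product code can be operated at its
full distance under circuit-level noise. The real-time scheme of Kell
\emph{et al.}\ has effective distance 6, and we trace this limit to its
circuit. We give a schedule with the same qubits, the same six time
steps per round and 12.5\% more CNOT gates, and prove that its circuit
distance is 8 for any number of rounds. A bounded search, run beside
belief propagation (BP), corrects every set of three faults. The logical
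error rate therefore scales as $p^4$ instead of $p^3$, which is optimal
for this code. In a pipelined single-round design, the search takes at
most 469 clock cycles, less than one BP iteration. At $p=10^{-4}$, the
average latency of the complete decoder is below 100 cycles, compared
with about 900 before. All results are analytical. We report no
simulation or hardware synthesis.
\end{abstract}

\maketitle

A high-rate quantum error correction (QEC) code saves qubits only if its
measurement circuit retains the protection of the code and its decoder
keeps up with the device. Fast decoders have mostly targeted the
$[[144,12,12]]$ bivariate bicycle code~\cite{bravyi}, for which average
latencies per round have reached 596\,ns on an FPGA~\cite{bascones} and
$0.24\,\mu$s in an ASIC design~\cite{kwak}. Kell
\emph{et al.}~\cite{kell} built an FPGA decoder for the $[[512,174,8]]$
product code of Ostrev \emph{et al.}~\cite{ostrev}, whose rate is four
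times higher. Their belief-propagation (BP) core has an average latency
of $5.1\,\mu$s at physical error rate $p=10^{-4}$, and their logical
error rate scales as $p^3$. We know of no better circuit-level result
for this code.

The usual cause of lost distance is the hook error, an ancilla fault
that spreads to several data qubits. Gate orders that limit the damage
can be found by computer search~\cite{strikis,bhardwaj}, and the
resulting distances can be certified by computation~\cite{cheng}. Flag
qubits are a general remedy~\cite{chao} and have been applied to qLDPC
codes~\cite{chow}, but they enlarge the device.
Reichardt~\cite{reichardt} showed, for codes of distance at most three,
that an $X$ ancilla and a $Z$ ancilla can flag each other through two
additional CNOT gates. Superdense circuits for color
codes~\cite{gidney} and mirror codes~\cite{khesin} use the same
principle. It does not by itself guarantee the distance, because a data
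error can cancel a flag that is written onto a syndrome bit.

We apply Reichardt's gadget to the product code. Our main contribution
is a gate order and a pairing of ancillas for which such cancellations
provably never lower the distance. The added gates occupy ancilla time
that the schedule of Ref.~\cite{kell} leaves unused. To decode, we
truncate a decision-tree search~\cite{ott} at depth three and use it as
the first stage of a hierarchical decoder~\cite{delfosse,knapen}. These
two decoding ideas are known. We add accuracy and latency guarantees for
the new circuit. Table~\ref{tab} compares the two schemes.

\begin{table}[b]
\caption{\textbf{Comparison for the $[[512,174,8]]$ code.} Latencies are
clock cycles for the single-round experiment. Those of Ref.~\cite{kell}
are converted from its reported times. Ours are bounds for the
architecture in Sec.~\ref{sec:hw}.}
\label{tab}
\begin{tabular}{lcc}
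\toprule
 & Ref.~\cite{kell} & This work\\
\midrule
Data and ancilla qubits & $512+768$ & $512+768$\\
Time steps per round & 6 & 6\\
CNOT gates per round & 3072 & 3456\\
Circuit distance & $\le 6$ & 8\\
Logical error scaling & $p^3$ & $p^4$\\
Average latency, $p=10^{-4}$ & $\approx 900$ & $<100$\\
Worst-case latency & $\approx 17\,200$ & $17\,280$\\
\bottomrule
\end{tabular}
\end{table}

\section{Decoding Accuracy}

We consider memory experiments in the $Z$ or $X$ basis that end with a
measurement of all data qubits. A fault is a flipped measurement outcome
or an arbitrary Pauli error on the qubits of one gate, reset or idle
step. Faults occur independently, with depolarizing and measurement
noise of strength $p$. The \emph{circuit distance} is the least number
of faults that change a logical observable and fire no detector.

The cubic scaling observed in Ref.~\cite{kell} cannot be improved by a
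better decoder, and reordering the gates within stabilizers cannot
recover the full distance.

\begin{proposition}\label{prop}
(a) The circuit of Ref.~\cite{kell} has circuit distance at most 6, and
every decoder for it fails with probability $\Omega(p^3)$.
(b) Suppose that the 64 $X$ stabilizers of one direction are measured as
one group, each by a single unflagged ancilla. Then the circuit distance
is at most 7, however the gates of each stabilizer are ordered.
\end{proposition}

Here ``as one group'' means that the circuit is equivalent to one that
performs these 64 measurements with no other gate in between. The
circuit of Sec.~\ref{sec:circuit} removes both limits.

\begin{theorem}\label{thm:distance}
There is an explicit syndrome-extraction circuit for the $[[512,174,8]]$
code with 768 ancillas, six time steps per round and 3456 CNOT gates per
round whose circuit distance is 8, in both bases and for any number of
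rounds.
\end{theorem}

Iterative decoders need not attain the circuit distance. We therefore
give priority to an exact search, described in Sec.~\ref{sec:decoder},
and use BP as a fallback when the search returns nothing.

\begin{theorem}\label{thm:decoder}
On this circuit, the search examines at most 6480 candidates, whatever
the number of rounds. It returns a correction if at most three faults
occur. Any correction it returns is right unless at least five faults
occur. For a fixed number of rounds and any fallback, the logical error
probability is $\Theta(p^4)$ as $p\to0$.
\end{theorem}

In the convention $p_L\propto p^{\lfloor d_{\rm eff}/2\rfloor}$, the
effective distance rises from 6 to 8. The guarantee does not depend on
the convergence, quantization or ensemble size of BP.
Section~\ref{sec:decoder} extends it to an unbounded stream of rounds.

\section{Decoding Latency}

We use the setting of the FPGA experiment in Ref.~\cite{kell}: one
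round, no idling noise and a noisy final $Z$-basis measurement. The BP
core of that work processes one of 576 detectors per clock cycle and
stops after 30 iterations. Our circuit has the same detectors, so we
charge the fallback $30\cdot576=17\,280$ cycles whenever it is needed.

\begin{theorem}\label{thm:latency}
In the architecture of Sec.~\ref{sec:hw}, the search ends within 469
cycles on every input, and within 69 cycles if at most two faults occur.
With $\lambda=4300\,p$, the average latency of the complete decoder is
at most
\begin{equation}\label{eq:latency}
69+400\,\frac{\lambda^3}{6}+17\,280\,\frac{\lambda^4}{24}
\end{equation}
cycles. At $p=10^{-4}$ this is below 100, and the fallback is needed
with probability below $0.15\%$.
\end{theorem}

If the design meets the 5.7\,ns clock period of Ref.~\cite{kell}, the
average is below $0.57\,\mu$s, about a ninth of the reported
$5.1\,\mu$s. The worst case is that of the fallback. Without a fallback
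the worst case is $2.7\,\mu$s and the scaling is still $p^4$, but the
prefactor is then too large for use at $p=10^{-4}$.

\section{Conclusions}

The 3D product code can keep its distance of 8 under circuit-level noise
without more qubits or a longer cycle. A search shorter than one BP
iteration turns this distance into the optimal error exponent. It also
lowers the average cycle count about ninefold at $p=10^{-4}$.

The improvement in accuracy concerns the exponent. Our explicit bound
$\lambda^4/24$ on the failure probability counts every set of four
faults as a failure, and is far too loose to compare with simulated
rates. In particular, we have not shown that the scheme beats the rate
of $5\times10^{-7}$ per logical qubit reported at
$p=10^{-3}$~\cite{kell}. Settling this requires simulation, since the
added gates and the flags make syndrome bits noisier. The clock rate and
area of the search stage, and the cost of bringing paired ancillas
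together, also remain to be determined.

\section{Methods}

\subsection{Circuit}\label{sec:circuit}

Label the data qubits by binary matrices $x\in G=\F^{3\times3}$, with
indices modulo 3. The rows of $x$, read as binary numbers with least
significant bit in column 0, are the three lattice coordinates of
Ref.~\cite{kell}. An \emph{$X_i$ check} acts on eight matrices that
agree outside row $i$. A \emph{$Z_i$ check} acts on eight matrices that
agree outside column $i$. These 384 checks generate the stabilizer
group~\cite{ostrev}. Write $e_{ij}$ for the unit matrices, and put
$r_i=\sum_je_{ij}$ and $c_j=\sum_ie_{ij}$.

\emph{Gate order.} Let $D_m=\sum_lx_{l,l+m}\bmod2$, and define
\begin{equation}\label{eq:q}
q(x)=4(D_1\oplus D_2)+2(D_0\oplus D_1)+D_0 .
\end{equation}
Each row and each column contributes one entry to each $D_m$, so $q$
numbers the qubits of every check from 0 to 7. Adding $r_l$ or $c_l$
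flips all three $D_m$ and preserves $\lfloor q/2\rfloor$. Adding
$e_{ll}$ flips only $D_0$ and preserves $\lfloor q/4\rfloor$.

\emph{Layers.} Let $\eta_i$ be the parity of the four entries outside
row $i$ and column $i$. It is constant on every $X_i$ check and every
$Z_i$ check. Layer $2i$ consists of the $X_i$ checks with $\eta_i=0$ and
the $Z_i$ checks with $\eta_i=1$. Layer $2i+1$ consists of the remaining
$X_i$ and $Z_i$ checks. Each of the six layers has 32 checks of each
type and partitions the data qubits.

\emph{Partners.} Let $(j,k)=(i+1,i+2)$. The partner of the $X_i$ check
through $x$ is the $Z_i$ check through $x'$, where
\begin{equation}\label{eq:pair}
\begin{aligned}
x'_{ij}&=x_{jj}+x_{ji}, & x'_{ik}&=x_{kk}+x_{ki},\\
x'_{jj}&=x_{jj}, & x'_{jk}&=x_{jk}+1,\\
x'_{kj}&=x_{kj}, & x'_{kk}&=x_{kk}.
\end{aligned}
\end{equation}
This is a bijection from $X_i$ checks to $Z_i$ checks. It flips
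$\eta_i$, so partners lie in the same layer. Substitution shows that it
commutes with translation by $r_j$, $r_k$, $c_j$ and $c_k$. These
translations preserve $\eta_i$.

\emph{Timing.} We keep the rule $t=s+q$ of Ref.~\cite{kell}. For two
partners in layer $s$ of round $n$, put $t_0=6n+s$.
\begin{enumerate}
\item At time $t_0-2$, prepare the $X$ ancilla in $|+\rangle$ and the
$Z$ ancilla in $|0\rangle$.
\item At time $t_0-1$, apply a CNOT from the $X$ ancilla to the $Z$
ancilla.
\item At time $t_0+q(x)$, couple each data qubit $x$ of either check to
the ancilla of that check. The $X$ ancilla is always the control and the
$Z$ ancilla always the target.
\item At time $t_0+8$, repeat the CNOT of step 2.
\item At time $t_0+9$, measure the ancillas in the $X$ and $Z$ basis,
respectively.
\end{enumerate}
Every data qubit meets the layers in the same order, one per time step.
Hence no gates collide, and the circuit is equivalent to executing the
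layers one after another. The CNOTs of steps 2 and 4 commute with those
of step 3 and cancel, so the checks are measured correctly. An ancilla
is occupied for exactly twelve steps. Two alternating sets of 384
ancillas, as in Ref.~\cite{kell}, therefore suffice. A round has
$384\cdot8+192\cdot2=3456$ CNOTs.

\subsection{Circuit Distance}\label{sec:distance}

We treat the $X$ parts of faults, which are the only parts that affect
$Z$ detectors and $Z$ observables. The properties of $q$, the layers and
the partners stated above are symmetric in rows and columns. The same
proof therefore covers the $Z$ parts.

\emph{Faults.} An error $X\otimes X$ after a CNOT equals an $X$ on the
control before it, so each fault reduces to at most one $X$ on one wire.
On an $X$ ancilla before step 2 or after step 4, it has no effect. Up to
stabilizers, three types remain:
\begin{itemize}
\item a \emph{point}, which is an $X$ on one data qubit;
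\item a \emph{readout flip} of one $Z$ check;
\item a \emph{hook} of length $w\in\{1,\dots,7\}$, which puts $X$ on the
qubits with $q<w$ of an $X$ check and flips the outcome of its partner
in that round.
\end{itemize}
An error on an $X$ ancilla between steps 2 and 4 that precedes or
follows all eight data gates is a readout flip.

In an $X_i$ check, the four sets of constant $\lfloor q/2\rfloor$ are
cosets of $\spn(r_i)$, which we call \emph{pairs}. The sets $\{q<4\}$
and $\{q\ge4\}$ are cosets of $\spn(r_i,e_{ii})$, which we call
\emph{planes}. With $P=\{q<4\}$, and naming qubits by their value of
$q$, we represent hooks modulo their check as follows:
\[
\begin{array}{c|ccccccc}
w&1&2&3&4&5&6&7\\\hline
&\{0\}&\{0,1\}&P{+}\{3\}&P&P{+}\{4\}&\{6,7\}&\{7\}
\end{array}
\]
Points and hooks of odd length are \emph{odd faults}. Each consists of
one qubit, its \emph{site}, possibly added to a plane.

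\emph{Moments.} For $L\subseteq G$ and a Boolean polynomial $f$, define
the moment $\mo f=\sum_{x\in L}f(x)\in\F$. Call $f$ \emph{admissible} if
none of its monomials contains all three variables of a row. This holds
exactly when $f$ sums to zero on every $X$ check. So $L$ is the support
of an $X$ stabilizer if and only if all its admissible moments vanish.
If $L$ satisfies all $Z$ checks, then
\begin{equation}\label{eq:col}
\mo f=0\quad\text{if $f$ is independent of some column.}
\end{equation}
In particular, all moments of degree at most 2 then vanish.

The \emph{image} of $L$ under a linear map is the set of points with an
odd number of preimages in $L$. The moments of the image in $G/U$ are
the moments of $U$-invariant polynomials. We use the dual distance of
Reed--Muller codes~\cite[Ch.~13]{ms}:
\begin{itemize}
\item[(RM)] A nonempty subset of $\F^m$ whose moments of degree at most
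$\nu$ all vanish has at least $2^{\nu+1}$ points.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
A logical operator of weight 8 gives the upper bound. For the lower
bound, take at most seven faults that fire no detector. Then every
$Z$-check outcome equals its fault-free value, and the sum $L$ of the
data errors of all faults satisfies all $Z$ checks. We show that all
admissible moments of $L$ vanish.

Let $n_0$ count readout flips and $n_1$ odd faults. Among the hooks of
$X_i$ checks, let $n_2^i$ count those of length 2 or 6, and $n_4^i$
those of length 4. Throughout, $\{i,j,k\}=\{0,1,2\}$ in any order.

\emph{Step 1: sites pair up.} Let $K=\spn(r_0,r_1,r_2)$. Pairs and
planes have empty image in $G/K$, so the image of $L$ has at most
$n_1\le7$ points. It is empty by (RM). Thus every coset of $K$ contains
an even number of sites, counted with multiplicity. Call a coset
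\emph{occupied} if it contains a site. At most $n_1/2$ cosets are
occupied.

\emph{Step 2: cubic moments.} By Eq.~\eqref{eq:col}, the only cubic
monomials that matter are those in $T_{lmn}=\mo{x_{l0}x_{m1}x_{n2}}$.
The polynomial
\[
(x_{l0}+x_{l1})(x_{m0}+x_{m1})(x_{n0}+x_{n2})
\]
is $K$-invariant, so its moment $T_{lmn}+T_{mln}$ vanishes by Step~1.
Permuting the columns shows that $T$ is symmetric in all its indices.

Let $L_i$ be the image of $L$ modulo $U_i=\spn(r_j,r_k,e_{ii})$. All
planes, and the pairs of $X_j$ and $X_k$ checks, have empty image. Hence
\begin{equation}\label{eq:Li}
|L_i|\le n_1+2n_2^i\le14 .
\end{equation}
For $m,n\ne i$, the $U_i$-invariant polynomials
\[
x_{ij}(x_{mj}+x_{mk})(x_{nj}+x_{ni}),\qquad x_{ij}x_{ik}(x_{nj}+x_{ni})
\]
have moments $T_{imn}$ and $T_{iin}$. Suppose that an entry of $T$
containing two distinct indices $i,i'$ is nonzero. Then $L_i$ and
$L_{i'}$ are both nonempty, and (RM) gives
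\[
16\le|L_i|+|L_{i'}|\le2(n_1+n_2^i+n_2^{i'})\le14,
\]
a contradiction. The monomials in $T_{iii}$ are not admissible, so all
admissible moments of degree at most 3 vanish. Every $U_i$-invariant
polynomial is admissible, because it depends on only two linear forms
from each row. Now (RM) and Eq.~\eqref{eq:Li} show that every $L_i$ is
empty.

\emph{Step 3: flags.} Fix $i$ and let $K_i=\spn(r_j,r_k)$. We prove that
\begin{equation}\label{eq:Ki}
\mo f=0\quad\text{if $f$ is admissible and $K_i$-invariant.}
\end{equation}
A \emph{cell} is the union of the four $X_i$ checks in one $K_i$-orbit.
The 16 cells form a $4\times4$ array indexed by
\[
\beta=(x_{li}+x_{lj})_{l\ne i},\qquad\gamma=(x_{li}+x_{lk})_{l\ne i}.
\]
A cell consists of four cosets of $K$, distinguished by
$\kappa=\lfloor q/2\rfloor$. Modulo $K_i$, it becomes a cube of eight
points and these cosets become its four pairs. The image of $L$ in this
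cube is invariant under $r_i$ by Step~1, and under $e_{ii}$ because
$L_i$ is empty. It is therefore empty, the whole cube, or one of the
planes $\{\kappa\le1\}$ and $\{\kappa\ge2\}$. Call the cell
\emph{active} if the image is a plane. Equation~\eqref{eq:Ki} follows if
no cell is active.

Suppose that some cell is active. The monomial $x_{ii}x_{ij}$ sums to 1
on a plane and to 0 on the cube. Its product with the indicator of a
value of $\beta$ is independent of column $k$. By Eq.~\eqref{eq:col},
each row of the array has an even number of active cells. The same holds
for each column, using $x_{ii}x_{ik}$ and $\gamma$. So at least four
cells are active.

Call a cell \emph{flagged} if its checks carry an odd number of hooks,
counted over all rounds, and let $\phi$ be the number of flagged cells.
Every active cell has two properties.
\begin{enumerate}
\item[(a)] It is flagged, or one of its cosets $\kappa=0,3$ is occupied.
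Indeed, if neither is occupied, its checks have no hooks of length 1 or
7. Each of their other hooks contributes exactly one of the pairs
$\kappa=0,3$, and no other fault contributes there. The image contains
exactly one of these pairs, so the number of hooks is odd.
\item[(b)] One of its checks has a hook of length 4, or one of its
cosets $\kappa=1,2$ is occupied. Otherwise no fault contributes to the
pairs $\kappa=1,2$, although the image contains one of them.
\end{enumerate}
Summing (a) and (b) over the active cells gives
\begin{equation}\label{eq:need}
8\le\phi+n_4^i+n_1/2 .
\end{equation}

We next bound $\phi$. A \emph{bundle} is the union of the four $Z_i$
checks in one $K_i$-orbit. These checks lie in one layer, and
Eq.~\eqref{eq:pair} matches the 16 cells bijectively with the 16
bundles. Say that a fault \emph{touches} a bundle if its data error has
odd overlap with it. Bundles are $U_i$-invariant and partition $G$. So
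an odd fault touches one bundle, an $X_i$ hook of length 2 or 6 touches
at most two, and other faults touch none. Since $L$ has even overlap
with every bundle, no bundle is touched exactly once. At most
$n_1/2+n_2^i$ bundles are therefore touched.

On an untouched bundle, data errors never change the parity of the four
outcomes of a round. Summed over all rounds, the number of changed
outcomes then has the parity of the number of readout flips on the
bundle plus the number of hooks in the matched cell. No outcome is
changed, so the bundle of a flagged cell is touched or has a readout
flip. Thus
\begin{equation}\label{eq:have}
\phi\le n_0+n_1/2+n_2^i .
\end{equation}
Equations~\eqref{eq:need} and~\eqref{eq:have} give
$8\le n_0+n_1+n_2^i+n_4^i\le7$. This contradiction proves
Eq.~\eqref{eq:Ki}.

\emph{Step 4: quartic moments.} Take four independent linear forms, each
in the variables of one row, with at most two from any row. Call their
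product \emph{blind} if the map $G\to\F^4$ that they define is injective
on no plane. Then every plane has empty image, every fault has an image
of at most two points, and the image of $L$ has at most 14. By Step~2
and (RM) it is empty. So blind products have moment zero.

The monomial $x_{ij}x_{ik}$ is invariant under $e_{ii}$. An admissible
quartic monomial that is not blind therefore has the form
$x_{ii}x_{ij}\,g$, with $g$ quadratic in rows $j$ and $k$. For
$l\in\{j,k\}$, use the coordinates
\[
u_l=x_{li},\quad v_l=x_{li}+x_{lj},\quad y_l=x_{li}+x_{lk}.
\]
By Step~2, it suffices to let $g$ be a product of two distinct such
coordinates. If neither is a $y$, then $x_{ii}x_{ij}g$ is independent of
column $k$. If neither is a $u$, Eq.~\eqref{eq:Ki} applies.

There remains $g=u_ly_m$. Put $h=x_{ij}+x_{ik}$. Since $x_{ii}x_{ik}g$
is independent of column $j$, we have
$\mo{x_{ii}x_{ij}g}=\mo{x_{ii}hu_ly_m}$. The form $h$ is constant on the
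planes of $X_i$ checks, and $y_j$ is constant on those of $X_j$ checks.
So the last product is blind unless $l=m=k$. In that case write
\begin{align*}
x_{ii}hu_ky_k={}&(x_{ii}+x_{ij})hu_ky_k+x_{ij}hx_{ki}\\
&+x_{ij}hx_{kk}x_{kj}+x_{ij}hx_{kk}(x_{ki}+x_{kj}).
\end{align*}
All four terms are admissible. The first is $K_k$-invariant, the second
has degree 3, the third is independent of column $i$, and the fourth is
blind. Each has moment zero.

\emph{Step 5: higher moments.} Suppose that some admissible monomial has
nonzero moment, and choose one of least degree $\nu\ge5$. Project onto
its variables. By (RM), the image of $L$ has at least $2^\nu\ge32$
points. The qubits of one fault differ only within one row, which
supplies at most two of these variables. The image thus has at most
$7\cdot4=28$ points, a contradiction. Hence $L$ is a stabilizer.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
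Hooks in these circuits flip no outcome. We place all faults at the
measurement of one group of $X$ checks, so they are undetected whenever
their sum satisfies the $Z$ checks. Consider the face $\{x_{ij}=0\}$ of
an $X_i$ check together with its translate by $e_{lj}$, where $l\ne i$.
This subcube has one free variable in each column, so it satisfies the
$Z$ checks. The product of its free variables is admissible and has
moment 1. It is therefore a logical operator of weight 8.

(a) In lattice coordinates, $\{0,1,4,5\}\times\{0,2\}\times\{0\}$ is
such a subcube. With the numbering of Ref.~\cite{kell}, the $X_0$ checks
through $(0,0,0)$ and $(0,2,0)$ begin with the qubits whose first
coordinates are $0,5$ and $4,1$, respectively. Two hooks and four points
thus form the operator. Splitting these faults into two triples gives
two events of probability $\Theta(p^3)$ with equal detector values and
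different logical effects.

(b) Suppose that the circuit distance is 8. For a subset of a check,
call $m\in\{1,\dots,7\}$ a \emph{break} if the subset contains exactly
one of the $m$th and $(m+1)$th qubits in gate order. The breaks
determine the subset up to the check. A hook creates any one break, and
a point creates any two adjacent breaks. If some odd $m$ is not a break
of a face, the other six positions form three adjacent couples. Three
faults then create the face, and four points complete the logical
operator. So all faces break at $1,3,5,7$, and every check is traversed
in pairs $\{x,x+r_i\}$.

For each $j$, choose in each check a coset of $\spn(r_i,e_{ij})$, and
let $b_j$ be its number of breaks. These cosets give the three ways to
split four pairs in half, so $\{b_0,b_1,b_2\}=\{1,2,3\}$. The 16 checks
with given entries in column $j$ outside row $i$ form a $4\times4$
array, indexed by the other two columns. The cosets at the corners of a
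rectangle in this array together satisfy all $Z$ checks. They do not
form a stabilizer. To see this, multiply $x_{ij}x_{ij'}$, where
$j'\ne j$, by one variable that distinguishes the two rows of the
rectangle and one that distinguishes its two columns. The result is
admissible and has moment 1.

Hence $b_j$ sums to at least 8 on every rectangle. The average over all
rectangles and all $j$ is 8, so every such sum equals 8. A $4\times4$
array with this property is constant and equal to 2, which contradicts
$\{b_0,b_1,b_2\}=\{1,2,3\}$.
\end{proof}

\subsection{Decoder}\label{sec:decoder}

For a $Z$-basis memory, the search uses only the $Z$ detectors. A
detector compares consecutive values of one check, including its initial
value and the value given by the final data measurement. The
\emph{mechanisms} are the points, readout flips and hooks. Points on one
qubit are identified if no $Z$-check gate separates them. Write
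$\partial f$ for the vector of detectors flipped by a mechanism $f$.

Each detector is flipped by at most 80 mechanisms. There are $8\cdot3$
points, two readout flips and $2\cdot7$ hooks of the partner. In
addition, twelve $X$ checks meet the $Z$ check in two qubits $x,x'$
each. Each of them is executed once between two consecutive outcomes and
contributes $|q(x)-q(x')|$ hooks. In the three directions,
Eq.~\eqref{eq:q} gives $q(x)\oplus q(x')=3$, 6 and 4, and the four
differences sum to 8, 16 and 16. The total is $24+2+14+40=80$.

For a nonzero detector vector $\sigma$, let $N(\sigma)$ list the
mechanisms that flip its first fired detector. To \emph{test} a vector
is to decide whether it is zero or equals $\partial e$ for a single
mechanism $e$. The search proceeds as follows.
\begin{enumerate}
\item If $\sigma=0$, return the empty correction.
\item For each $g\in N(\sigma)$, test $\sigma+\partial g$.
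\item For each $f\in N(\sigma)$ and $g\in N(\sigma+\partial f)$, test
$\sigma+\partial f+\partial g$.
\end{enumerate}
At the first successful test, return the mechanisms involved. If no test
succeeds, use the fallback.

\begin{proof}[Proof of Theorem~\ref{thm:decoder}]
There are at most $80+80^2=6480$ tests. Any set of mechanisms that
explains a nonzero $\sigma$ contains a member of $N(\sigma)$. Applying
this twice shows that the search succeeds whenever $\sigma$ has an
explanation of size at most three. If the search succeeds and at most
four faults occurred, then these faults and the returned mechanisms form
an undetected set of size at most seven. By Theorem~\ref{thm:distance},
the correction is right. Failure thus requires at least four faults and
has probability $O(p^4)$. Conversely, the two halves of a weight-8
logical operator at the final measurement fire the same detectors, so
every decoder fails with probability $\Omega(p^4)$.
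\end{proof}

For continuous operation, cut the detector stream whenever three
consecutive rounds are silent, and search each piece separately. This
corrects all faults as long as no 13 consecutive rounds contain four of
them, a condition that fails with probability $O(p^4)$ per round.

To prove this, note that a fault in round $n$ flips detectors only in
rounds $n$ and $n+1$. Group the faults into maximal runs of consecutive
faulty rounds. Each run has at most three faults. It affects at most
four consecutive detector rounds, which no other run affects, so no cut
separates its fired detectors. A run that fires nothing is harmless by
Theorem~\ref{thm:distance}. Among the other runs of one piece,
successive faults are at most four rounds apart, and four such faults
would lie within 13 rounds. Each piece is therefore caused by at most
three faults, and the search corrects it.

\subsection{Hardware Architecture}\label{sec:hw}

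The single-round experiment has 384 $Z$ detectors and
$4\cdot512+192+7\cdot192=3584$ mechanisms. Each mechanism flips at most
ten detectors, the maximum being eight for a plane plus two for its
flag. For each detector, we store its list of 80 mechanisms as 384-bit
vectors with 12-bit labels, padding shorter lists by repetition. Two
copies of this table, one for $f$ and one for $g$, take less than
25\,Mbit. One BP core of Ref.~\cite{kell} occupies about 42\,Mbit of
block RAM.

The datapath has 16 lanes. In each cycle, it accepts one choice of $f$
and 16 choices of $g$. Step 2 of the search bypasses the choice of $f$.
A lane tests a vector $\tau$ using the fact that $\tau=\partial e$
exactly when $\tau$ contains $\partial e$ and has the same weight. This
takes one weight counter and one AND gate with at most ten inputs per
mechanism.

Our timing model allows two cycles for a memory read. It allows one
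cycle for a level of gates, of two-way selectors, or of adders or
comparators of at most nine bits. Locating the first fired detector
takes 9 cycles, reading the table takes 2, and adding the vector takes
1. This happens twice. Counting the weight takes 9 cycles, and comparing
it and combining the result with the containment bits takes 2. Selecting
a match takes 12 cycles within a lane and 4 across lanes. The total is
51, and we allow 64 to leave room for fan-out registers. No candidate
depends on the result of an earlier test, so the pipeline never stalls.
The fallback starts at the same time as the search.

\begin{proof}[Proof of Theorem~\ref{thm:latency}]
Step 2 of the search takes $80/16=5$ cycles to issue, and step 3 takes
400. The search thus ends within $64+5+400=469$ cycles. With at most two
faults, it ends by step 2, within 69 cycles.

A CNOT fault has a nontrivial $X$ part with probability $4p/5$. Each $Z$
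ancilla adds $2p/3$ for its reset and $p$ for its measurement. Each data
qubit adds $2p/3$ for its reset, $2p/3$ for input noise and $p$ for its
measurement. Preparing and measuring an $X$ ancilla, including any basis
changes, does not affect the $Z$ detectors. These probabilities sum to
\[
\left(3456\cdot\tfrac45+192\cdot\tfrac53+512\cdot\tfrac73\right)p
<\lambda .
\]
By independence and the union bound, at least $m$ such faults occur with
probability at most $\lambda^m/m!$. Step 3 is needed only if at least
three occur, and the fallback only if at least four occur. This gives
Eq.~\eqref{eq:latency}. For $\lambda=0.43$, its value is less than
$69+5.4+24.7<100$, and $\lambda^4/24<0.0015$.
\end{proof}

\end{document}
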